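\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eR}{\mathbb{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Short proofs of colouring thresholds for the random Borsuk graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
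\maketitle

\begin{abstract}
The random Borsuk graph has $n$ independent uniform points of the sphere $S^d$ as its vertices, two of them being adjacent when their geodesic distance exceeds $\pi-\alpha$.
Acitores Montero, Irlbeck, M\"uller and Stehl\'ik proved that this graph needs more than $d$ colours once its average degree is a large enough constant.
We give a one-page proof, which consists of one application of the Borsuk--Ulam theorem and a union bound over paths. It shows that $\alpha=50\cdot n^{-1/d}$ suffices in every dimension.
The same authors proved that, for $3\le k\le d+1$, $k$-colourability has a sharp threshold along a set of $n$ of density one.
By a separate short argument we prove this for all $n$, as they conjectured.
\end{abstract}

\section{Introduction and statement of results}

Let $\dist$ denote the geodesic distance on the unit sphere $S^d\subseteq\eR^{d+1}$.
For $V\subseteq S^d$ and $0<\alpha\le\pi$, let $G(V,\alpha)$ be the graph on $V$ in which $u$ and $w$ are adjacent when
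$$ \dist(u,w)>\pi-\alpha . $$
The case $V=S^d$ is the {\em Borsuk graph} of Erd\H{o}s and Hajnal~\cite{EH}, whose chromatic number is $d+2$ for small $\alpha$.
Taking $X_1,X_2,\dots$ independent and uniform on $S^d$, we obtain the {\em random Borsuk graph}
$G(n,\alpha):=G(\{X_1,\dots,X_n\},\alpha)$.
Its average degree is of order $n\alpha^d$.
Throughout, $d\ge2$ is fixed, and ``with high probability'' means with probability tending to one as $n\to\infty$.

Kahle and Martinez-Figueroa~\cite{KMF} introduced this model and found that $d+2$ colours become necessary when $\alpha$ is of order $(\ln n/n)^{1/d}$.
Acitores Montero, Irlbeck, M\"uller and Stehl\'ik~\cite[Theorem 1]{AIMS} showed that $d+1$ colours are already necessary at $\alpha=c\cdot n^{-1/d}$, for some constant $c=c(d)$.
Our main purpose is to give a simple proof of their theorem. The proof also supplies an explicit constant that does not depend on $d$.

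\begin{theorem}\label{thm:colours}
For every $d\ge2$,
$$ \lim_{n\to\infty}\Pee\left(\chi\left(G(n,50\cdot n^{-1/d})\right)>d\right)=1 . $$
\end{theorem}

\noindent
On the other hand, $G(n,n^{-1/d})$ is bipartite with high probability (Lemma~\ref{lem:bip} below).
So for each $2\le k\le d$ the graph stops being $k$-colourable while its average degree is of constant order.

Theorem 4 of~\cite{AIMS} states that for $3\le k\le d+1$ the threshold for $k$-colourability is sharp, provided $n$ is restricted to a certain set of density one.
The first conjecture in Section 7 of that paper is that the restriction can be dropped.
Our second result confirms this.

\begin{theorem}\label{thm:sharp}
For all $d\ge2$ and $k\ge2$ there is a sequence $\alpha_k=\alpha_k(n)$ such that, for each fixed $\eps>0$ and each sequence $\alpha=\alpha(n)$,
$$ \lim_{n\to\infty}\Pee\left(\chi(G(n,\alpha))>k\right)=
\begin{cases}
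1 & \text{if $\alpha>(1+\eps)\alpha_k$,}\\
0 & \text{if $\alpha<(1-\eps)\alpha_k$.}
\end{cases} $$
The same holds with $\alpha_k\pm\eps n^{-1/d}$ in place of $(1\pm\eps)\alpha_k$.
\end{theorem}

\noindent
The two proofs are independent of each other, and neither uses a result of~\cite{AIMS} or~\cite{KMF}.
Theorems 2 and 3 of~\cite{AIMS}, which determine the location of the thresholds for $k=2$ and $k=1$, are not reproved here.

\vspace{1ex}

{\bf Related work.}
The only earlier proof of Theorem~\ref{thm:colours} known to us is the one in~\cite{AIMS}.
It passes to $\eR^d$ by stereographic projection, sorts the empty regions into a hierarchy of scales, and builds a Lipschitz copy of $S^{d-1}$ that avoids them one scale at a time.
Our proof needs no projection, no hierarchy and no embedded sphere.
From~\cite{KMF} we borrow the use of a net and the idea of thickening the colour classes into unions of caps.
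Lemma~\ref{lem:top} is a variation on the usual deduction of the Lyusternik--Shnirelmann theorem from the Borsuk--Ulam theorem~\cite[Section 2.1]{Mat}.
It is close to Ky Fan's covering theorem~\cite{Fan} and to the treatment of the uncovered set in Greene's proof of Kneser's conjecture~\cite{Greene}.
The path count is the standard one for subcritical percolation~\cite[Section 1.4]{Grimmett}.

For Theorem~\ref{thm:sharp} we keep several ideas of~\cite{AIMS}: the hitting angle, Poissonization, a dissection into cells, the use of rotational symmetry, and the comparison of nearby intensities.
That paper iterates a Bourgain-type sharp threshold theorem; see also Bradonji\'c and Perkins~\cite{BP}.
We instead apply Talagrand's variance inequality~\cite{Tal} once, to a real-valued function, as Benjamini, Kalai and Schramm~\cite{BKS} did for first passage percolation.
Couplings that move points a short distance were used to bound threshold widths by Goel, Rai and Krishnamachari~\cite{GRK}, and Bollob\'as and Riordan~\cite{BR} used a change of intensity to absorb a geometric error in Voronoi percolation.
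Lemma~\ref{lem:slow} is in a similar spirit, although we have not seen its coupling before.

\subsection{The structure of the paper.}

After a sketch of both arguments in Section~\ref{sec:informal}, Section~\ref{sec:prelim} collects the standard tools.
Theorem~\ref{thm:colours} is proved in Section~\ref{sec:colours}, which relies only on Section~\ref{sec:geo}.
Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:discuss} lists what remains open.

\subsection{Informal description of the proofs.\label{sec:informal}}

{\bf Theorem~\ref{thm:colours}.}
The caps of radius $\alpha/2$ around the random points fail to cover the sphere.
If the average degree is large, however, the holes and their antipodal images form only small clusters.
These clusters come in antipodal pairs, and we let $W$ consist of one cluster from each pair.
The Borsuk--Ulam theorem lets us impose $d$ equations on a point $x\in S^d$.
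One equation keeps $x$ and $-x$ out of $W$, and hence out of all the holes.
The other $d-1$ keep them away from the first $d-1$ colours.
If there are only $d$ colours, then both points are close to vertices of the last colour, and these vertices are adjacent.

\vspace{1ex}

{\bf Theorem~\ref{thm:sharp}.}
Consider the value of $\alpha$ at which the graph stops being $k$-colourable.
By symmetry, an extra point has the same expected effect on this value wherever it is placed.
If that effect is small, Talagrand's inequality shows that the value is concentrated.
To bound the effect, we show that a slightly denser Poisson process can be simulated by moving points a tiny distance and letting the surplus points land next to existing ones.

\section{Notation and preliminaries\label{sec:prelim}}

\subsection{Geometric preliminaries\label{sec:geo}}

We write $\kap(x,t):=\{y\in S^d:\dist(x,y)<t\}$ and let $\nu$ be the uniform probability measure on $S^d$.
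For $0<t\le\pi$ the measure of a cap of radius $t$ is
$$ v(t)=\frac{t^d}{I}\int_0^1\left(\frac{\sin(ts)}{t}\right)^{d-1}ds,
\qquad\text{where } I:=\int_0^\pi\sin^{d-1}s\,ds . $$
Since $(\sin x)/x$ is decreasing on $(0,\pi]$, so is $v(t)/t^d$. As $v(\pi)=1$, this gives
\begin{equation}\label{eq:cap}
v(t)\ge(t/\pi)^d\qquad\text{and}\qquad v(at)\le a^d\,v(t)\quad\text{for } 1\le a\le\pi/t .
\end{equation}

We use the following form of the Borsuk--Ulam theorem; see~\cite[Theorem 2.1.1]{Mat}.

\begin{theorem}[Borsuk--Ulam]\label{thm:BU}
For every continuous $h:S^d\to\eR^d$ there is an $x\in S^d$ with $h(x)=h(-x)$.
\end{theorem}

\subsection{Further ingredients for Theorem~\ref{thm:sharp}}

Besides the Chernoff bound and the superposition, thinning and mapping theorems for Poisson processes~\cite{Kingman}, we need two published results.

\begin{proposition}[Leopardi~\cite{Leo}]\label{prop:cells}
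There is a constant $K_d$ such that, for every positive integer $M$, the sphere $S^d$ can be partitioned into $M$ sets, each of measure $1/M$ and diameter at most $K_dM^{-1/d}$.
\end{proposition}

Let $\omega=(\omega_1,\dots,\omega_M)$ have independent Bernoulli coordinates with mean $p\in(0,1)$.
For $g:\{0,1\}^M\to\eR$, let $\Delta_ig$ be $g$ minus its average over $\omega_i$.

\begin{proposition}[Talagrand~{\cite[Theorem 1.5]{Tal}}]\label{prop:tal}
There is a universal constant $K$ such that, with $K(p):=K\ln\frac{2}{p(1-p)}$ and with terms for which $\Delta_ig\equiv0$ omitted,
$$ \Var g\le K(p)\sum_{i=1}^M\frac{\norm{\Delta_ig}_2^2}{1+\ln\left(\norm{\Delta_ig}_2/\norm{\Delta_ig}_1\right)} . $$
\end{proposition}

\noindent
Suppose that $g$ is non-decreasing with values in $[-\frac12,\frac12]$, and that $2\Cov(g,\omega_i)\le\theta$ for all $i$, where $0<\theta<1$.
Then $|\Delta_ig|\le1$, and so
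$\norm{\Delta_ig}_2^2\le\norm{\Delta_ig}_1=2\Cov(g,\omega_i)\le\theta$.
The function $x^2/(1+\ln(x/y))$ increases in both variables on $0<y\le x$.
Evaluating it at $x=\sqrt\theta$, $y=\theta$ therefore gives
\begin{equation}\label{eq:tal}
\Var g\le 2K(p)\cdot\frac{M\theta}{\ln(1/\theta)} .
\end{equation}

\section{Proof of Theorem~\ref{thm:colours}.\label{sec:colours}}

We begin with a deterministic statement.

\begin{lemma}\label{lem:top}
Let $V\subseteq S^d$, and let $W\subseteq S^d$ be an open set that contains no antipodal pair.
If every point outside $W\cup(-W)$ is at distance less than $\alpha/2$ from some point of $V$, then $\chi(G(V,\alpha))>d$.
\end{lemma}

\begin{proof}
Suppose that $G(V,\alpha)$ has a proper colouring with colours $1,\dots,d$.
Let $U_i$ be the union of the caps $\kap(u,\alpha/2)$ over the vertices $u$ of colour $i$.
No $U_i$ contains an antipodal pair, because $x\in\kap(u,\alpha/2)$ and $-x\in\kap(w,\alpha/2)$ imply $\dist(u,w)>\pi-\alpha$.
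Apply Theorem~\ref{thm:BU} to
$$ h(x):=\Big(\dist(x,S^d\setminus U_1),\ \dots,\ \dist(x,S^d\setminus U_{d-1}),\ \dist(x,S^d\setminus W)\Big) $$
to find $x$ with $h(x)=h(-x)$.
If some coordinate of this vector were positive, the corresponding set would contain both $x$ and $-x$.
So $h(x)=h(-x)=0$, and neither point lies in any of the open sets $U_1,\dots,U_{d-1},W$.
In particular both points lie outside $W\cup(-W)$, so by assumption both lie in $U_1\cup\dots\cup U_d$.
Hence $x,-x\in U_d$, a contradiction.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:colours}}
Let $n$ be large and put $\alpha:=50n^{-1/d}$, $r:=\alpha/3$ and $q:=v(r/2)$.
By~\eqref{eq:cap},
$$ nq\ge\left(\frac{50}{6\pi}\right)^d\ge 2.6^d\ge3d . $$
Choose $Y\subseteq S^d$ maximal subject to $Y=-Y$ and to its points being at pairwise distance at least $r$.
The caps of radius $r$ around the points of $Y$ cover $S^d$, since an uncovered point could be added to $Y$ together with its antipode.
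The caps of radius $r/2$ are disjoint, so $|Y|\le1/q\le n$.

Let $H$ be the graph on $Y$ that joins points at distance less than $2r$.
The caps of radius $r/2$ around the neighbours of $y$ lie in $\kap(y,5r/2)$, so by~\eqref{eq:cap} all degrees in $H$ are at most $5^d$.
Call $y\in Y$ {\em bad} if at least one of $\kap(y,r/2)$ and $\kap(-y,r/2)$ contains none of $X_1,\dots,X_n$.
Let $B$ be the subgraph of $H$ induced by the bad points.

Put $\ell:=\lfloor\pi/(2r)\rfloor$ and consider a path $y_1,\dots,y_\ell$ in $H$.
It is too short to contain an antipodal pair, so the $2\ell$ caps $\kap(\pm y_j,r/2)$ are disjoint.
If the path lies in $B$ then, for one of the $2^\ell$ choices of signs, the $\ell$ chosen caps are all empty.
This has probability at most $2^\ell(1-\ell q)^n\le(2e^{-3d})^\ell$.
There are at most $n5^{d\ell}$ paths to consider, and $e^3>20$, so
$$ \Pee(\text{$B$ contains a path on $\ell$ vertices})\le n\left(2\cdot5^de^{-3d}\right)^\ell\le n\cdot8^{-\ell} . $$
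This tends to zero because $\ell$ is of order $n^{1/d}$.

Suppose now that $B$ contains no such path.
A path in $H$ from $y$ to $-y$ has more than $\ell$ edges, so no component of $B$ contains an antipodal pair.
The automorphism $y\mapsto-y$ of $B$ therefore matches the components in pairs.
Select one component from each pair, and let $W$ be the union of the caps $\kap(y,r)$ over the vertices $y$ of the selected components.

The set $W$ contains no antipodal pair.
Indeed, $x\in\kap(y,r)$ and $-x\in\kap(y',r)$ imply $\dist(y,-y')<2r$, which puts $y$ and $-y'$ in the same component, so that $y$ and $y'$ were not both selected.
Moreover, every $x\notin W\cup(-W)$ lies in $\kap(y,r)$ for some $y\in Y$ that is not bad.
Such an $x$ is at distance less than $r+r/2=\alpha/2$ from one of $X_1,\dots,X_n$.
By Lemma~\ref{lem:top}, $\chi(G(n,\alpha))>d$.
\end{proofof}

\section{Proof of Theorem~\ref{thm:sharp}.\label{sec:sharp}}

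We first record a lower bound for the thresholds.

\begin{lemma}\label{lem:bip}
With high probability, $G(n,n^{-1/d})$ is bipartite.
\end{lemma}

\begin{proof}
Put $\alpha:=n^{-1/d}$.
Since $I\ge\int_0^\pi\sin^{d-1}s\,|\cos s|\,ds=2/d$, we have $v(\alpha)\le\alpha^d/2=1/(2n)$.
So the expected number of cycles of length $m$ is at most $n^mv(\alpha)^{m-1}\le n2^{1-m}$.
If $u_0,u_1,\dots,u_m=u_0$ is an odd cycle, then the points $(-1)^ju_j$ lead from $u_0$ to $-u_0$ in steps shorter than $\alpha$, and so $m>\pi/\alpha$.
Finally, $\sum_{m>\pi/\alpha}n2^{1-m}\to0$.
\end{proof}

Fix $k\ge2$. For finite $V\subseteq S^d$, let $D(V)\in[0,\pi]$ be the least $t\ge0$ such that $V$ is a union of $k$ possibly empty sets of diameter at most $t$. Then
\begin{equation}\label{eq:hit}
\chi(G(V,\alpha))>k\quad\Longleftrightarrow\quad\alpha>\pi-D(V).
\end{equation}
The function $D$ is invariant under rotations.
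By giving each point the colour of a nearby point we also see that
\begin{equation}\label{eq:lip}
D(V)\le D(V')+2s\quad\text{if each point of $V$ is within distance $s$ of a point of $V'$.}
\end{equation}
In particular $D$ is non-decreasing under inclusion.

Let $(N(\mu))_{\mu\ge0}$ be a Poisson counting process of rate one, independent of the $X_i$.
Then $\Xcal_\mu:=\{X_1,\dots,X_{N(\mu)}\}$ is a Poisson process with intensity measure $\mu\nu$.
Put $f(\mu):=\Ex D(\Xcal_\mu)$.
Differentiating the series $f(\mu)=\sum_je^{-\mu}\frac{\mu^j}{j!}\,\Ex D(\{X_1,\dots,X_j\})$ shows that $f'(\mu)$ is the expected increase in $D$ when a uniform point is added to $\Xcal_\mu$.
By rotation invariance the position of that point does not matter:
\begin{equation}\label{eq:deriv}
f'(\mu)=\Ex\left[D(\Xcal_\mu\cup\{x\})-D(\Xcal_\mu)\right]\quad\text{for every } x\in S^d .
\end{equation}

In each of the next two proofs we fix $0<\eps<1/12$ and put $r:=\eps n^{-1/d}$.
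We take {\em cells} $C_1,\dots,C_M$ from Proposition~\ref{prop:cells} with $M:=\lceil(K_d/\eps)^d\rceil\cdot n$, so that each cell has diameter at most $r$.
The process $\Xcal_\mu$ meets the cells independently, each with probability $p=1-e^{-\mu/M}$.
For $n/2\le\mu\le2n$ this probability is bounded away from $0$ and $1$.
Implied constants may depend on $d$ and $\eps$.

\begin{lemma}\label{lem:conc}
Suppose that $\mu=\mu(n)\in[n/2,2n]$ satisfies $f'(\mu)=o(n^{-1-1/d}\ln n)$, and let $b_n$ be a median of $D(\Xcal_\mu)$.
Then $n^{1/d}\left(D(\Xcal_\mu)-b_n\right)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $F$ be $n^{1/d}(D(\Xcal_\mu)-b_n)$ truncated to the interval $[-\frac12,\frac12]$, and set
$$ N_i:=|\Xcal_\mu\cap C_i|,\qquad\omega_i:=\min(N_i,1),\qquad g(\omega):=\Ex[F\mid\omega] . $$
The function $g$ is non-decreasing, because the cells are independent and $D$ is monotone.
By~\eqref{eq:lip}, the values of $D$ on two sets that meet the same cells differ by at most $2r$. Hence $|F-g(\omega)|\le2\eps$.

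Fix $i$ and write $\phi(j):=\Ex[F\mid N_i=j]$.
Both $\phi(N_i)$ and $N_i-\omega_i$ are non-decreasing functions of $N_i$, so their covariance is non-negative. Thus
$$ \Cov(g,\omega_i)=\Cov(\phi(N_i),\omega_i)\le\Cov(\phi(N_i),N_i)=\frac{\mu}{M}\,\Ex\left[\phi(N_i+1)-\phi(N_i)\right], $$
where the last step uses that $N_i$ is Poisson with mean $\mu/M$.
The final expectation is the expected increase in $F$ when a uniform point of $C_i$ is added to $\Xcal_\mu$.
By~\eqref{eq:deriv} it is at most $n^{1/d}f'(\mu)$.
So~\eqref{eq:tal} applies with $\theta=o((\ln n)/n)$ and $M=O(n)$, and it gives $\Var g\to0$.

It follows that $|F-\Ex F|\le3\eps$ with high probability.
As $0$ is a median of $F$, this forces $|\Ex F|\le3\eps$ for large $n$, and so $|F|\le6\eps<\frac12$ with high probability.
On that event the truncation has no effect. Since $\eps$ can be arbitrarily small, the lemma follows.
\end{proof}

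\begin{lemma}\label{lem:slow}
With $\delta:=(\ln n)^{-3/4}$, we have $f((1+\delta)n)-f((1-\delta)n)=o(n^{-1/d})$.
\end{lemma}

\begin{proof}
Let $n$ be large and put $m:=\lceil(\ln n)^{2/3}\rceil$ and $R:=mr$.
Write $\Zcal:=\Xcal_{n/2}$, and let $S$ be the union of the cells that meet $\Zcal$.
We claim that for some constant $c>0$, with probability $1-o(1/n)$,
\begin{equation}\label{eq:dense}
\nu(S\cap\kap(x,R))\ge c\cdot v(R)\quad\text{for all } x\in S^d .
\end{equation}
The cells at distance less than $R/2$ from $C_i$ lie in $\kap(x,R)$ for every $x\in C_i$.
They cover a cap of radius $R/2$, so their number is at least $Mv(R/2)=\Omega(m^d)=\Omega((\ln n)^{4/3})$.
By the Chernoff bound, with probability at least $1-M\exp(-\Omega((\ln n)^{4/3}))$, for every $i$ a fraction at least $p/2$ of these cells meet $\Zcal$, where $p=1-e^{-n/(2M)}$.
Together with~\eqref{eq:cap} this gives~\eqref{eq:dense} with $c=2^{-d-1}p$.

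Now fix a realization of $\Zcal$ that satisfies~\eqref{eq:dense}.
Let $Y_0$ be uniform on $S^d$, let $Y_m$ be uniform on $\kap(Y_0,R)$, and let $Y_1,\dots,Y_{m-1}$ divide the geodesic from $Y_0$ to $Y_m$ into $m$ equal parts.
Consecutive points are within distance $r$, and by rotation invariance each $Y_j$ is uniform.
With $\lambda:=n/(4m)$, define measures on $S^d$ by
$$ \sigma_j(\cdot):=\lambda\,\Pee(Y_j\in\cdot\,,\ Y_m\in S),\qquad
\tau:=\left(\tfrac12-\delta\right)n\nu-\sum_{j=1}^{m-1}\sigma_j . $$
Since $\sigma_j\le\lambda\nu$ and $\delta\le1/4$, we have $\tau\ge0$.
By~\eqref{eq:dense} and because $m\delta\to0$, we have $\sigma_0\ge c\lambda\nu\ge2\delta n\nu$.

Take independent Poisson processes $T,\Pi_1,\dots,\Pi_m$.
Here $T$ lives on $S^d$ and has intensity $\tau$, while $\Pi_j$ is a process of pairs of points with intensity
$\lambda\,\Pee((Y_{j-1},Y_j)\in\cdot\,,\ Y_m\in S)$.
Let $P$ consist of $T$ and the first coordinates of all pairs in $\Pi_1,\dots,\Pi_m$.
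Let $Q$ consist of $T$ and the second coordinates of all pairs in $\Pi_1,\dots,\Pi_{m-1}$.
Then $P$ and $Q$ are Poisson processes, with respective intensities
$$ \tau+\sum_{j=0}^{m-1}\sigma_j\ge\left(\tfrac12+\delta\right)n\nu
\qquad\text{and}\qquad
\tau+\sum_{j=1}^{m-1}\sigma_j=\left(\tfrac12-\delta\right)n\nu . $$
The second coordinates of $\Pi_m$ lie in $S$.
So every point of $P$ is within distance $r$ of a point of $Q\cup S$, and hence within distance $2r$ of a point of $Q\cup\Zcal$.
By~\eqref{eq:lip}, $D(\Zcal\cup P)\le D(\Zcal\cup Q)+4r$.

Given $\Zcal$, the set $\Zcal\cup Q$ has the law of $\Xcal_{(1-\delta)n}$, and $P$ can be thinned so that $\Zcal\cup P$ has the law of $\Xcal_{(1+\delta)n}$.
Taking expectations, and using $D\le\pi$ when~\eqref{eq:dense} fails, we get
$$ 0\le f((1+\delta)n)-f((1-\delta)n)\le4\eps n^{-1/d}+o(1/n) . $$
Since $\eps$ can be arbitrarily small, this proves the lemma.
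\end{proof}

\begin{proofof}{Theorem~\ref{thm:sharp}}
By Lemma~\ref{lem:slow} and the mean value theorem, there is a $\mu$ between $(1-\delta)n$ and $(1+\delta)n$ with $f'(\mu)=o(n^{-1-1/d}/\delta)$.
Lemma~\ref{lem:conc} applies to this $\mu$. Let $b_n$ be as in that lemma, and set $\alpha_k(n):=\pi-b_n$.

As $\delta\sqrt n\to\infty$, with high probability both $\Xcal_\mu$ and $\{X_1,\dots,X_n\}$ contain $\Xcal_{(1-\delta)n}$ and are contained in $\Xcal_{(1+\delta)n}$.
By Lemma~\ref{lem:slow} and Markov's inequality, $n^{1/d}\left(D(\Xcal_{(1+\delta)n})-D(\Xcal_{(1-\delta)n})\right)\to0$ in probability.
So the {\em hitting angle} $A_n:=\pi-D(\{X_1,\dots,X_n\})$ satisfies
$$ n^{1/d}\left(A_n-\alpha_k(n)\right)\to0\quad\text{in probability.} $$
By~\eqref{eq:hit}, this is the assertion about $\alpha_k\pm\eps n^{-1/d}$.
Lemma~\ref{lem:bip} shows that $A_n\ge n^{-1/d}$ with high probability, so $\alpha_k(n)\ge\frac12n^{-1/d}$ for large $n$.
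The assertion about $(1\pm\eps)\alpha_k$ follows.
\end{proofof}

\section{Discussion and suggestions for further work.\label{sec:discuss}}

For $2\le k\le d$, Theorem~\ref{thm:colours} and Lemma~\ref{lem:bip} give
$$ 1-o(1)\le n^{1/d}\alpha_k(n)\le50+o(1) . $$
We have not tried to optimize either constant.
For $k=2$ it is shown in~\cite{AIMS} that the middle expression converges.
It is conjectured there that it also converges for $3\le k\le d$, to limits that strictly increase with $k$, and that $(n/\ln n)^{1/d}\alpha_{d+1}(n)$ converges.
Our arguments do not settle these conjectures, since Lemma~\ref{lem:slow} compares only intensities whose ratio tends to one.

Lemmas~\ref{lem:conc} and~\ref{lem:slow} use only that $D$ is bounded, measurable, invariant under rotations and satisfies~\eqref{eq:lip}.
Any such function of $n$ uniform points on $S^d$, with $d\ge2$, is therefore concentrated in a window of width $o(n^{-1/d})$.
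It would be interesting to know the true width of the window for colourability.

\begin{thebibliography}{99}

\bibitem{AIMS} \'A.~Acitores Montero, M.~Irlbeck, T.~M\"uller and M.~Stehl\'ik.
Thresholds for colouring the random Borsuk graph. Preprint, 2026, arXiv:2603.05467.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm.
First passage percolation has sublinear distance variance. {\em Ann. Probab.} 31:1970--1978, 2003.

\bibitem{BR} B.~Bollob\'as and O.~Riordan.
The critical probability for random Voronoi percolation in the plane is $1/2$. {\em Probab. Theory Related Fields} 136:417--468, 2006.

\bibitem{BP} M.~Bradonji\'c and W.~Perkins.
On sharp thresholds in random geometric graphs. arXiv:1308.1084, 2013.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal.
On chromatic graphs. {\em Mat. Lapok} 18:1--4, 1967.

\bibitem{Fan} K.~Fan.
A generalization of Tucker's combinatorial lemma with topological applications. {\em Ann. of Math.} 56:431--437, 1952.

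\bibitem{GRK} A.~Goel, S.~Rai and B.~Krishnamachari.
Monotone properties of random geometric graphs have sharp thresholds. {\em Ann. Appl. Probab.} 15:2535--2552, 2005.

\bibitem{Greene} J.~E.~Greene.
A new short proof of Kneser's conjecture. {\em Amer. Math. Monthly} 109:918--920, 2002.

\bibitem{Grimmett} G.~Grimmett.
{\em Percolation}. Second edition, Springer, 1999.

\bibitem{KMF} M.~Kahle and F.~Martinez-Figueroa.
The chromatic number of random Borsuk graphs. {\em Random Structures Algorithms} 56:838--850, 2020.

\bibitem{Kingman} J.~F.~C.~Kingman.
{\em Poisson Processes}. Oxford University Press, 1993.

\bibitem{Leo} P.~Leopardi.
Diameter bounds for equal area partitions of the unit sphere. {\em Electron. Trans. Numer. Anal.} 35:1--16, 2009.

\bibitem{Mat} J.~Matou\v{s}ek.
{\em Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{Tal} M.~Talagrand.
On Russo's approximate zero-one law. {\em Ann. Probab.} 22:1576--1587, 1994.

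\end{thebibliography}

\end{document}
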